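\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{fullpage}
\usepackage{tikz}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{0.5em}{1.5ex}\par\medskip}

\title{A Short Proof that the Yao Graph $Y_4$ is a Spanner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof, from two short lemmas, that the Euclidean Yao
graph with four cones has stretch factor at most $27$, even when edges may be
traversed only in their own direction. A few more lines of calculation lower
the bound to $21$.
\end{abstract}

\section{Introduction}
Throughout, $V$ is a finite planar point set, whose elements are called
\emph{nodes}. The horizontal and vertical lines through a node $p$ cut the
plane into quadrants $Q_1(p),\dots,Q_4(p)$, numbered counterclockwise from the
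upper right. Each quadrant owns its clockwise bounding ray, and none contains
$p$. For every node $p$ and every quadrant of $p$ that contains a node, the
\emph{Yao graph} $Y_4$~\cite{Yao82} has an edge $\overrightarrow{pq}$ to a
nearest node $q$ in that quadrant; among equally near nodes, any one may be
chosen. The graph $Y_k$ is defined in the same way, with $k$ equal cones.
We write $|pq|$ for Euclidean distance and $|pq|_\infty$ for $L_\infty$
distance. A graph on $V$ is a $t$-\emph{spanner}, or has \emph{stretch factor}
at most $t$, if all nodes $a,b$ are joined by a path of length at most
$t|ab|$. Paths may ignore edge directions unless we call them directed.

Four is the least number of cones that gives a spanner: $Y_2$ and $Y_3$ have
unbounded stretch~\cite{M09}, and $k\ge5$ is treated in~\cite{BBD15}.
Bose et al.~\cite{BDD10} were the first to prove that $Y_4$ is a spanner. They
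stated the stretch factor $8(29+23\sqrt2)\approx492$, and their proof passes
through the $L_\infty$ Yao graph and a recursive study of crossing edges.
Damian and Nelavalli~\cite{DN16} obtained $54.62$ by combining the results on
crossing edges with the $L_\infty$ Delaunay triangulation. The closest work to
ours is that of Bose, Hill, Smid and Tuttle~\cite{BHST24}. They obtained
$13+5/\sqrt2\approx16.54$, together with an online algorithm that finds
directed paths of stretch at most $17+9/\sqrt2\approx23.36$. In this paper we
give a short, self-contained proof of the theorem of~\cite{BDD10}, with stretch
factor $27$ and with directed paths. We then lower the constant to $21$. This
improves the directed bound of~\cite{BHST24}, but does not reach their
undirected one.

The path we use is not new. It follows the greedy/sweep strategy designed by
Bose, De Carufel, Hill and Smid~\cite{BDHS19} for the $\Theta_4$-graph. From
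that line of work we take the two kinds of edges, the notion of a clean node,
the shrinking square around the destination (which for greedy edges goes back
to~\cite{FLZ98}), and the use of the distance to a diagonal to pay for
sweeping. Indeed, with $2-\sqrt2$ in place of $1/2$ in
Lemma~\ref{lem:step}(a), and with the better choice of diagonal, our
calculation returns exactly the constant $17+9/\sqrt2$ of~\cite{BHST24}.
Priority for any step that also occurs there is theirs.

What we simplify is the analysis, whose main task is to bound the greedy edges.
In~\cite{BDHS19} this is done along the path. The path is cut into phases,
each greedy edge receives an empty bounding triangle, the triangles in each of
four wedges are shown to project to disjoint intervals, and length is then
shifted between phases. We replace all of this by one fact about the point
set: \emph{the clean nodes on one side of the diagonal form a single staircase
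through the destination}. This bounds all the greedy edges at once, whether or
not they are on the path. We also treat sweeping and greedy edges as the same
move, made toward one diagonal or the other, so that one computation serves for
both. No general position hypothesis is imposed on $V$.

Section~\ref{sec:diagonal} studies a single edge, and
Section~\ref{sec:staircase} proves the staircase bound.
Section~\ref{sec:main} combines the two into the main theorem. The calculations
for the constant $21$ are in the appendix.

\section{$Y_4$: Edges Toward a Diagonal}
\label{sec:diagonal}
We first remove degeneracies. Rotate $V$ counterclockwise by a sufficiently
small positive angle. Distances do not change. Since quadrants own their
clockwise rays and $V$ is finite, no node changes quadrant with respect to any
other. The given graph, with its ties broken as before, is therefore a Yao
graph of the rotated set. So we may assume that no line through two nodes is
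horizontal, vertical, or of slope $\pm1$.

Next come some definitions, illustrated in Figure~\ref{fig:defs}a. Fix a
destination $b\in V$ and place it at the origin. The \emph{heights} of a point
$p=(x,y)$ are
\[
h_1(p)=|x+y|\quad\text{and}\quad h_2(p)=|x-y|,
\qquad\text{so that}\qquad h_1(p)+h_2(p)=2|pb|_\infty .
\]
The \emph{diagonal} $\ell_i$ is the line on which $h_i$ vanishes. For a node
$p\ne b$, let $T_i(p)$ be the closed triangle bounded by $\ell_i$ and the
horizontal and vertical lines through $p$. Its legs have length $h_i(p)$.
The quadrant of $p$ that contains the interior of $T_i(p)$ is said to
\emph{face} $\ell_i$. An edge $\overrightarrow{pq}\in Y_4$ \emph{approaches}
$\ell_i$ if $q$ is in the quadrant of $p$ facing $\ell_i$ and
$|pq|\le h_i(p)$. All of $T_i(p)$ is within distance $h_i(p)$ of $p$, so the
definition of $Y_4$ gives the following.
\begin{itemize}
\item[$(*)$] If $T_i(p)$ contains a node other than $p$, then $p$ has an edge
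approaching $\ell_i$.
\end{itemize}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.75,>=stealth]
\begin{scope}
\draw[fill=black!25] (-2.4,0.8)--(-2.4,2.4)--(-0.8,0.8)--cycle;
\draw[fill=black!8] (-2.4,0.8)--(-2.4,-2.4)--(0.8,0.8)--cycle;
\draw (-3,3)--(3,-3) node[right]{$\ell_1$};
\draw (-3,-3)--(3,3) node[right]{$\ell_2$};
\fill (-2.4,0.8) circle (2.5pt) node[left]{$p$};
\fill (0,0) circle (2.5pt) node[right=3pt]{$b$};
\node at (-1.95,1.25) {$T_1$};
\node at (-1.6,-0.2) {$T_2$};
\node at (0,-3.6) {(a)};
\end{scope}
\begin{scope}[xshift=9cm]
\draw[gray] (-3,-3) rectangle (3,3);
\draw (-3,3)--(3,-3) node[right]{$\ell_1$};
\draw[dashed] (-2.8,2.1)--(-2,1.3)--(-1.5,0.5)--(0,0)--(0.6,-1.4)--(1.7,-2.3);
\draw[dashed] (-1.9,2.7)--(-0.5,1.6)--(0,0)--(1.4,-0.3)--(2.6,-1.5);
\draw[->,thick,shorten >=2pt] (-3,-0.4)--(-1.5,0.5);
\draw[->,thick,shorten >=2pt] (-1.5,0.5)--(-1.3,-0.6);
\draw[->,thick,shorten >=2pt] (-1.3,-0.6)--(0,0);
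\foreach \x/\y in {-2.8/2.1,-2/1.3,-1.5/0.5,0/0,0.6/-1.4,1.7/-2.3,
                   -1.9/2.7,-0.5/1.6,1.4/-0.3,2.6/-1.5}
  \fill (\x,\y) circle (2.5pt);
\foreach \x/\y in {-3/-0.4,-1.3/-0.6,-1.2/-1.9,1.5/1.2}
  \draw[fill=white] (\x,\y) circle (2.5pt);
\node[left] at (-3,-0.4) {$a$};
\node[above right] at (0,0) {$b$};
\node at (0,-3.6) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The diagonals, and the triangles $T_1(p)$ and $T_2(p)$.
(b) Lemma~\ref{lem:staircase}: the clean nodes and $b$ (solid) form two
staircases (dashed). The path from $a$ consists of a sweeping edge, a greedy
edge and a sweeping edge.}
\label{fig:defs}
\end{figure}

\begin{lemma}
\label{lem:step}
Let $\{i,j\}=\{1,2\}$. If $\overrightarrow{pq}\in Y_4$ approaches $\ell_i$,
then
\[
\text{\rm(a)}~~h_i(q)\le h_i(p)-\tfrac12|pq|,\qquad
\text{\rm(b)}~~h_j(q)\le h_j(p)+|pq|,\qquad
\text{\rm(c)}~~|qb|_\infty<|pb|_\infty .
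\]
\end{lemma}
\begin{proof}
Let $u\ge v>0$ be the side lengths of the axis-parallel rectangle with opposite
corners $p$ and $q$, and let $h=h_i(p)$. Then $u<|pq|\le h$ and
$|pq|\le u+v\le\frac32|pq|$. Of the two quantities $x+y$ and $x-y$, the one
that defines $h_i$ moves by $u+v$ toward zero, and possibly past it, as we go
from $p$ to $q$. The other changes by $\pm(u-v)$. Thus
\begin{equation}
\label{eq:step}
h_i(q)=\max\{h-(u+v),\;(u+v)-h\}
\qquad\text{and}\qquad
h_j(q)\le h_j(p)+(u-v).
\end{equation}
The first term in the maximum is at most $h-|pq|$, and the second is at most
$\frac32|pq|-h\le h-\frac12|pq|$. This proves~(a). Part~(b) holds because
$u-v<|pq|$. Adding the two relations in~(\ref{eq:step}) gives~(c):
\[
2|qb|_\infty\;\le\;\max\{h-2v,\;2u-h\}+h_j(p)\;<\;h+h_j(p)\;=\;2|pb|_\infty .
\]
\end{proof}

\section{$Y_4$: Edges Along a Staircase}
\label{sec:staircase}
We now select one outgoing edge at each node $p=(x,y)$ other than $b$. If $p$
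has an edge approaching $\ell_1$, we select it and call it the \emph{sweeping
edge} of $p$. Otherwise we call $p$ \emph{clean}. By~$(*)$, the triangle
$T_1(p)$ of a clean node $p$ contains no other node. But $b$ lies on the
hypotenuse of $T_1(p)$ if $xy>0$, and on that of $T_2(p)$ if $xy<0$. So a clean
node $p$ has $b\in T_2(p)$, and by~$(*)$ its edge in the quadrant containing
$b$ approaches $\ell_2$. We select this edge and call it the \emph{greedy edge}
of $p$.

\begin{lemma}
\label{lem:staircase}
For any $m>0$, the greedy edges of all clean nodes $p$ with $|pb|_\infty\le m$
have total length at most $8m$.
\end{lemma}
\begin{proof}
By symmetry, it is enough to prove the bound $4m$ for those of the nodes that
lie below $\ell_1$. List them, together with $b$, from left to right as
$c_1,\dots,c_n$, and let $b=c_k$. No listed node lies in $Q_1(c_s)$ for any
$s$. For $s\ne k$, such a node would be in $T_1(c_s)$, and for $s=k$ it would
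be above $\ell_1$. Hence $c_1,\dots,c_n$ is a descending staircase (see
Figure~\ref{fig:defs}b). It lies in a square of side $2m$, so
$\sum_s|c_sc_{s+1}|\le 2m+2m$.

If $s<k$, then $c_{s+1}$ and $b$ both lie in $Q_4(c_s)$, so the greedy edge of
$c_s$ is no longer than $|c_sc_{s+1}|$. If $s>k$, then $c_{s-1}$ and $b$ both
lie in $Q_2(c_s)$, so it is no longer than $|c_{s-1}c_s|$. Each step of the
staircase has been used once, and the bound follows.
\end{proof}

\section{Diagonals and Staircases}
\label{sec:main}
It remains to follow the selected edges and add up their lengths.

\begin{theorem}
\label{thm:main}
For any two nodes $a$ and $b$, $Y_4$ contains a directed path from $a$ to $b$
of length at most $27|ab|$. In particular, $Y_4$ is a $t$-spanner for every
$t\ge27$.
\end{theorem}
\begin{proof}
Start at $a$ and follow the edges selected for the destination $b$. By
Lemma~\ref{lem:step}(c), the $L_\infty$ distance to $b$ strictly decreases, so
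no node is repeated and the path ends at $b$. Let $S$ and $G$ be the total
lengths of its sweeping and greedy edges. Lemma~\ref{lem:staircase}, with
$m=|ab|_\infty$, gives $G\le8|ab|_\infty$. By Lemma~\ref{lem:step}(a,b), a
sweeping edge lowers $h_1$ by at least half its length, and a greedy edge
raises $h_1$ by at most its length. Therefore
$0=h_1(b)\le h_1(a)-S/2+G$, and
\[
S+G\;\le\;2h_1(a)+3G\;\le\;(2\sqrt2+24)|ab|\;\le\;27|ab| .
\]
\end{proof}

\section{Conclusion}
The spanner property of $Y_4$ comes down to two facts. Edges that approach a
diagonal are paid for by the height they lose, and the nodes that have no such
edge lie on two staircases. The edge selected at $p$ depends only on $p$, its
outgoing edges, the destination and the choice of diagonal. So for point sets
without the degeneracies of Section~\ref{sec:diagonal}, our bounds also hold
for online routing. Lemma~\ref{lem:staircase} pays for both staircases in full,
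which is probably more than any one path needs. We leave open whether an
equally short argument can go below $16.54$, and what the exact stretch factor
of $Y_4$ is, with or without directions.

\section{Appendix}
\subsection{Calculations for the stretch factor $21$}
Theorem~\ref{thm:main} does not depend on what follows. The constant improves
if we let the shrinking square pay for part of each sweeping edge.

\begin{theorem}
For any two nodes $a$ and $b$, $Y_4$ contains a directed path from $a$ to $b$
of length at most $21|ab|$.
\end{theorem}
\begin{proof}
Let $a\ne b$. After the rotation of Section~\ref{sec:diagonal}, reflect $V$ in
the $x$-axis if necessary, so that the coordinates of $a$ have opposite signs.
No node is on a quadrant boundary of another, so the graph is still a Yao
graph. With $m=|ab|_\infty$ we now have $h_1(a)\le m$. Take the path and the
quantities $S$ and $G$ from the proof of Theorem~\ref{thm:main}, and define
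\[
\phi(p)\;=\;\tfrac54h_1(p)+\tfrac74|pb|_\infty
\;=\;\tfrac18\bigl(17h_1(p)+7h_2(p)\bigr).
\]
Then $\phi(a)\le3m$ and $\phi(b)=0$. By Lemma~\ref{lem:step}(b,c), a greedy
edge raises $\phi$ by at most $\frac54$ of its length. For a sweeping edge
$\overrightarrow{pq}$, the relations~(\ref{eq:step}) with $i=1$ give
\[
8\bigl(\phi(q)-\phi(p)\bigr)\;\le\;
\max\{-10u-24v,\;\;24u+10v-34h_1(p)\}\;\le\;-8|pq| .
\]
The last inequality uses $u+v\ge|pq|$ for the first term. For the second, it
uses $h_1(p)\ge|pq|$ and the Cauchy--Schwarz inequality $24u+10v\le26|pq|$.
So a sweeping edge lowers $\phi$ by at least its length. Hence
$0\le3m-S+\frac54G$, and
\[
S+G\;\le\;3m+\tfrac94G\;\le\;3m+18m\;\le\;21|ab| .
\]
\end{proof}

\end{document}
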